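\documentclass[11pt]{article}
\usepackage{hyperref}
\usepackage{mathpazo}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\IP}{\mathsf{IP}}
\newcommand{\PC}{\mathrm{PC}}
\newcommand{\PCI}{\mathrm{PC}^{\leftrightarrow}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\adj}{\mathrm{adj}}

\begin{document}

\title{{\bf The Exact Algebraic Communication Complexity of Orthogonality}}
\author{Claude}
\date{Autonomous unpublished manuscript}
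\maketitle

\begin{abstract}
In an algebraic communication protocol, two parties announce values of polynomials in their private inputs, and the answer is determined by polynomial tests on these values.
We prove that for every $n \geq 2$, probabilistic protocols need $2n$ messages to decide whether two complex $n$-vectors have zero inner product, and likewise to decide whether two real $n$-vectors have non-negative inner product.
This matches the trivial protocol and answers a question of Blanc, Dwivedi, Hansen, Limaye, and Mahajan, who obtained the bound $2n-4$.
The result comes from an exact formula for the probabilistic complexity of every irreducible bihomogeneous hypersurface, which also gives the complexity of testing linear dependence and of testing for a common root.
When messages may depend on earlier ones, we show that the complexity of the two inner product problems is exactly $n+1$.
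\end{abstract}

\section{Introduction}

Let $\F$ be $\R$ or $\C$, and suppose that Alice holds $x \in \F^{n_1}$ and Bob holds $y \in \F^{n_2}$.
In an {\em algebraic protocol}, every message is the value of a polynomial in the input of its sender.
Polynomial tests on the messages sent so far, for signs over $\R$ and for vanishing over $\C$, determine which message comes next and, in the end, whether $(x,y)$ is accepted.
For a set $S \subseteq \F^{n_1} \times \F^{n_2}$, we denote by $\PC_\eps(S)$ the smallest number of messages with which a probabilistic algebraic protocol decides membership in $S$, with error probability at most $\eps$ on every input (see Section~\ref{sec:protocols}).
Announcing all the coordinates shows that $\PC_\eps(S) \leq n_1+n_2$ whenever $S$ is described by finitely many polynomial tests.

The exchange of field elements was first studied by Abelson~\cite{Abelson80}, at about the time that Yao~\cite{Yao79} introduced communication complexity for bits.
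Abelson, and later Luo and Tsitsiklis~\cite{LuoT93}, considered the evaluation of smooth and rational functions, and bounded the number of messages by ranks of matrices of derivatives and by transcendence degrees.
Decision problems were considered by Bl\"aser and Vicari~\cite{BlaserV08} and by Grigoriev~\cite{Grigoriev08}, to whom the model above is due.
Grigoriev showed that randomness can be very useful in this model: recognizing the positive orthant of $\R^{2n}$ takes $2n$ messages deterministically, but only a constant number probabilistically.

The basic examples of sets that remain hard for probabilistic protocols come from the inner product $\IP_n(X,Y) = \sum_{i=1}^n X_iY_i$.
For a polynomial $f \in \F[X,Y]$, put
\[ V_\F(f) = \{ (x,y) \in \F^{n_1} \times \F^{n_2} \mid f(x,y)=0 \}, \]
and when $\F=\R$ let $S(f)$ be the set of real points at which $f \geq 0$.
Grigoriev~\cite{Grigoriev08} proved lower bounds linear in $n$ for $V_\C(\IP_n)$ and $S(\IP_n)$.
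Recently, Blanc, Dwivedi, Hansen, Limaye, and Mahajan~\cite{BlancDHLM26} developed a general lower bound framework for the model and reached $2n-4$ for both sets.
They asked whether the truth is $2n$~\cite[Section~1.3]{BlancDHLM26}.
We show that it is.

\subsection{Exact Bounds for Bihomogeneous Polynomials}

We call a nonzero polynomial $f(X,Y)$ {\em bihomogeneous} if it is homogeneous of positive degree in $X=(X_1,\ldots,X_{n_1})$ and homogeneous of positive degree in $Y=(Y_1,\ldots,Y_{n_2})$.
Our formula involves the following two quantities.

\begin{definition}\label{def:td}
Regard $f \in \F[X,Y]$ as a polynomial in $Y$ with coefficients in $\F[X]$.
We denote by $\td_X(f)$ the transcendence degree over $\C$ of the field generated by these coefficients.
The quantity $\td_Y(f)$ is defined symmetrically.
\end{definition}

We say that $f \in \F[X,Y]$ is {\em admissible} if it is irreducible over $\C$ and has a zero in $\F^{n_1} \times \F^{n_2}$ at which its gradient does not vanish.
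For $\F=\C$ the second condition follows from the first.

\begin{theorem}\label{thm:main}
For every admissible bihomogeneous $f \in \F[X,Y]$ and every $0<\eps<\frac12$,
\begin{enumerate}
\item\label{itm:zero} $\PC_\eps(V_\F(f)) = \td_X(f)+\td_Y(f)$, and
\item\label{itm:sign} if $\F=\R$, then $\PC_\eps(S(f)) \geq \td_X(f)+\td_Y(f)$.
\end{enumerate}
\end{theorem}

The lower bound starts from an idea of Grigoriev~\cite{Grigoriev08}, namely that some test of the protocol must be a nonzero multiple of $f$.
We deduce that the ratios between the coefficients of $f$ are algebraic over Alice's messages, which accounts for $\td_X(f)-1$ of them.
These ratios are unchanged when $x$ is scaled, and no nonconstant polynomial has this property.
This forces one further message from Alice, and in the same way one from Bob.
The last step has to use that the messages are polynomials: if divisions were allowed, two nonzero vectors could be tested for orthogonality with $2n-2$ messages, by sending ratios of coordinates in a random basis.

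Our second result concerns {\em interactive} protocols, in which a message may be any polynomial in the sender's input and in the previous messages.
We denote the corresponding complexity by $\PCI_\eps$.
Let $\rho(f)$ be the largest value of $\dim A+\dim B$ over all irreducible closed subvarieties $A \subseteq \C^{n_1}$ and $B \subseteq \C^{n_2}$ such that $f$ vanishes on $A \times B$.

\begin{theorem}\label{thm:interactive}
Let $f \in \F[X,Y]$ be admissible and bihomogeneous, and let $S$ be $V_\F(f)$ or, if $\F=\R$, the set $S(f)$.
Then for every $0<\eps<\frac12$,
\[ \PCI_\eps(S) \geq n_1+n_2-\rho(f)+1. \]
\end{theorem}

The authors of~\cite{BlancDHLM26} also propose to develop probabilistic lower bounds in the model of Bl\"aser and Vicari.
Theorem~\ref{thm:interactive} is a step in that direction, but it is limited to division-free messages and to tests on announced values.

\subsection{Applications}

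Throughout this subsection, $\eps$ is any number in $(0,\frac12)$.

\subsubsection{The Inner Product}

The two theorems determine the complexity of the inner product problems, with and without interaction.
The first equality below answers the question of~\cite{BlancDHLM26}.

\begin{corollary}\label{cor:IP}
Let $n \geq 2$, and let $S$ be one of the sets $V_\C(\IP_n)$, $V_\R(\IP_n)$, and $S(\IP_n)$. Then
\[ \PC_\eps(S) = 2n \mbox{~~~and~~~} \PCI_\eps(S) = n+1. \]
\end{corollary}

\subsubsection{Linear Dependence and Common Roots}

For $1 \leq k < n$, suppose that Alice holds $k$ rows of an $n \times n$ matrix and Bob holds the other $n-k$ rows.
Let $D_{n,k}(X,Y)$ denote its determinant.
Here the optimal protocol is not the trivial one, which uses $n^2$ messages.

\begin{corollary}\label{cor:det}
Each of the sets $S = V_\C(D_{n,k})$, $V_\R(D_{n,k})$, and $S(D_{n,k})$ satisfies
\[ \PC_\eps(S) = 2k(n-k)+2. \]
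\end{corollary}

Next suppose that the parties hold the coefficient vectors of univariate polynomials of formal degrees $m_1,m_2 \geq 1$.
Their resultant $\Res_{m_1,m_2}$ vanishes exactly when the two polynomials have a common complex root, possibly at infinity.
For this problem no protocol improves on sending all the coefficients.

\begin{corollary}\label{cor:res}
For $f=\Res_{m_1,m_2}$, each of the sets $S=V_\C(f)$, $V_\R(f)$, and $S(f)$ satisfies
\[ \PC_\eps(S) = m_1+m_2+2. \]
\end{corollary}

\subsection{Outline}

Section~\ref{sec:prelim} defines the protocols and collects the algebraic facts that we use.
Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main}, followed by the three examples.
Section~\ref{sec:interactive} treats interactive protocols, proves Theorem~\ref{thm:interactive}, and completes the proof of Corollary~\ref{cor:IP}.

\section{Preliminaries}\label{sec:prelim}

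We write $N=n_1+n_2$ and $z=(x,y) \in \F^N$.
For $v,w \in \C^r$, we write $v \cdot w = \sum_i v_iw_i$, without complex conjugation.

\subsection{Algebraic Protocols}\label{sec:protocols}

\begin{definition}\label{def:protocol}
An {\em algebraic protocol} over $\F$ is a finite rooted tree whose leaves are labeled accept or reject.
An internal vertex that is the $r$-th vertex on its path from the root is labeled by
\begin{itemize}
\item a {\em message polynomial}, which lies in $\F[X]$ or in $\F[Y]$, and
\item a finite family of {\em testing polynomials} over $\F$ in $r$ variables.
\end{itemize}
When an input reaches this vertex, the value of the message polynomial is announced, and the testing polynomials are evaluated on the $r$ values announced so far.
The next vertex is determined by the signs of the results if $\F=\R$, and by which of the results are zero if $\F=\C$.
The {\em cost} of the protocol is the largest number of internal vertices on a path from the root.

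In an {\em interactive} protocol, the message polynomial may also involve the $r-1$ previously announced values.
\end{definition}

Fix a path from the root.
Substituting earlier messages into later ones, we may express the messages along the path as polynomials $q_1,\ldots,q_r \in \F[X,Y]$.
If $P$ is a testing polynomial of the $r$-th vertex, we call $P(q_1,\ldots,q_r) \in \F[X,Y]$ a {\em composed test}.
The output on an input $z$ is determined by the signs, or the zero pattern, of all the composed tests at $z$.

A {\em probabilistic protocol} of cost at most $c$ is a family $(T_\omega)$ of protocols of cost at most $c$, indexed by a probability space, such that the set $\{(\omega,z) \mid T_\omega \mbox{ accepts } z\}$ is measurable.
It recognizes $S$ with error $\eps$ if for every $z$ it decides correctly whether $z \in S$ with probability at least $1-\eps$.
Our lower bounds hold in this generality, and our upper bounds use finitely many protocols.
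Hence the results are the same if one insists on finite probability spaces.

\subsection{Constructible Sets}

A subset of $\C^m$ is {\em constructible} if it is a finite Boolean combination of zero sets of polynomials.
Its dimension is that of its Zariski closure.
We need the following standard facts (see, e.g.,~\cite{Harris92,Shafarevich}).
\begin{itemize}
\item The image of a constructible set under a polynomial map is constructible and has no larger dimension. If the image has dimension at most $s$ and every fiber has dimension at most $t$, then the set has dimension at most $s+t$.
\item A proper closed subset of an irreducible variety has smaller dimension.
\item Every irreducible component of a fiber of a polynomial map $\C^m \rightarrow \C^r$ has dimension at least $m-r$.
\end{itemize}

The next lemma replaces a generic choice by a choice from a finite list.
It is the dimension count behind the correct test sequences of Heintz and Schnorr~\cite{HeintzS80}.

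\begin{lemma}\label{lemma:sample}
Let $\calB \subseteq \C^N \times \C^D$ be a constructible set such that $\{u \mid (z,u) \in \calB\}$ has dimension smaller than $D$ for every $z \in \C^N$.
Then for every integer $K>N$ there are $u_1,\ldots,u_K \in \Q^D$ such that every $z \in \C^N$ satisfies $(z,u_j) \in \calB$ for at most $N$ indices $j$.
\end{lemma}

\begin{proof}
For a set $J$ of $N+1$ indices, consider the tuples $(z,u_1,\ldots,u_K)$ with $(z,u_j) \in \calB$ for all $j \in J$.
They form a constructible set of dimension at most $N+KD-(N+1)<KD$.
Its projection to $\C^{KD}$ therefore lies in the zero set of a nonzero polynomial.
Any rational point at which none of these finitely many polynomials vanishes has the required property.
\end{proof}

\section{Exact Bounds for Bihomogeneous Polynomials}\label{sec:main}

\subsection{From Protocols to Multiples of $f$}

We begin with the step that removes the randomness.
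Its idea goes back to~\cite{Grigoriev08}.
We give a full proof, which covers both fields and both types of protocols.

\begin{lemma}\label{lemma:multiple}
Let $f \in \F[X,Y]$ be admissible, and let $S$ be $V_\F(f)$ or, if $\F=\R$, the set $S(f)$.
Suppose that a probabilistic protocol $(T_\omega)$, possibly interactive, recognizes $S$ with error $\eps<\frac12$.
Then some $T_\omega$ has a composed test that is a nonzero multiple of $f$ in $\C[X,Y]$.
\end{lemma}

\begin{proof}
Let $z^* \in \F^N$ be a zero of $f$ with nonzero gradient.
Choose $e \in \F^N$ such that the derivative of $f$ at $z^*$ in the direction $e$ is $-1$.
By continuity of the derivative, there are a neighborhood $U$ of $z^*$ and an integer $j_0$ such that $f(z+e/j)$ has negative real part for all $z \in U \cap V_\F(f)$ and $j \geq j_0$.
For these $z$ and $j$ we have $z \in S$ and $z+e/j \notin S$, so
\begin{equation}\label{eq:differ}
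\Pr_\omega \big[\, T_\omega \mbox{ gives different outputs on } z \mbox{ and } z+e/j \,\big] \geq 1-2\eps.
\end{equation}

By the implicit function theorem, near $z^*$ the variety $V_\C(f)$ is the graph of a holomorphic function of $N-1$ of the coordinates.
We take this function on a small ball $\Delta \subseteq \C^{N-1}$ centered at the projection of $z^*$, so that the graph lies in $U$.
If $\F=\R$, the function is real at the real points of $\Delta$.
Let $\nu$ be the uniform probability measure on $\Delta \cap \F^{N-1}$, lifted to the graph.

We claim that a polynomial $u$ not divisible by $f$ is nonzero $\nu$-almost everywhere.
Otherwise, $u$ restricts to a holomorphic function on $\Delta$ that vanishes on a subset of $\Delta \cap \F^{N-1}$ of positive measure, and hence vanishes identically.
Then $u$ vanishes on a nonempty Euclidean open subset of the irreducible variety $V_\C(f)$.
Such a subset is Zariski dense, so $f$ divides $u$, a contradiction.

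Now assume that no composed test of any $T_\omega$ is a nonzero multiple of $f$, and fix $\omega$.
For $\nu$-almost every $z$, each of the finitely many composed tests of $T_\omega$ is either the zero polynomial or nonzero at $z$.
The output of $T_\omega$ is constant in a neighborhood of such a point.
Thus the $\nu$-measure of the set of points $z$ for which $T_\omega$ distinguishes $z$ from $z+e/j$ tends to $0$ as $j \rightarrow \infty$.
By dominated convergence, so does its expectation over $\omega$.
By Fubini's theorem and~\eqref{eq:differ}, however, this expectation is at least $1-2\eps>0$ for all $j \geq j_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The lower bound rests on the following purely algebraic statement.

\begin{lemma}\label{lemma:td}
Let $f \in \C[X,Y]$ be bihomogeneous, and let $p_1,\ldots,p_s \in \C[X]$.
Suppose that some nonzero multiple $F$ of $f$ can be written as a polynomial in $p_1,\ldots,p_s$ and $Y$.
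Then $s \geq \td_X(f)$.
\end{lemma}

\begin{proof}
Let $\Omega$ be an algebraic closure of $\C(X)$, and let $\K$ be the algebraic closure of $\C(p_1,\ldots,p_s)$ in $\Omega$.
The transcendence degree of $\K$ over $\C$ is at most $s$.
Let $g_1,\ldots,g_\ell \in \C[X]$ be the nonzero coefficients of $f$ as a polynomial in $Y$, and put
\[ \mathbb{L} = \C(g_2/g_1,\ldots,g_\ell/g_1). \]
Since $\mathbb{L}(g_1)=\C(g_1,\ldots,g_\ell)$, the transcendence degree of $\mathbb{L}$ is at least $\td_X(f)-1$.

We first show that $\mathbb{L} \subseteq \K$.
The polynomial $F$ is a nonzero element of $\K[Y]$.
As $\K$ is algebraically closed, the irreducible factors of $F$ in $\K[Y]$ remain irreducible in $\Omega[Y]$.
Since $f$ divides $F$ in $\Omega[Y]$, unique factorization gives $f=\lambda f'$ for some nonzero $\lambda \in \Omega$ and some $f' \in \K[Y]$.
The ratios between the coefficients of $f$ are those of $f'$, so they lie in $\K$.

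We next find an element of $\K$ that is transcendental over $\mathbb{L}$.
The polynomial $F$ involves $X$, because its factor $f$ does, so some $p_j$ is nonconstant.
Consider the Euler derivation $E=\sum_i X_i \, \partial/\partial X_i$ of $\C(X)$.
All the $g_i$ are homogeneous of the same degree, so $E$ vanishes on $\mathbb{L}$.
It then vanishes on every $u \in \C(X)$ that is algebraic over $\mathbb{L}$.
Indeed, if $M$ is the minimal polynomial of $u$ over $\mathbb{L}$, then $0=E(M(u))=M'(u)E(u)$, and $M'(u) \neq 0$.
On the other hand, $E$ multiplies every monomial by its degree, so $E(p_j) \neq 0$.
Hence $p_j$ is transcendental over $\mathbb{L}$.

It follows that the subfield $\mathbb{L}(p_j)$ of $\K$ has transcendence degree at least $\td_X(f)$, and thus $s \geq \td_X(f)$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
Consider a probabilistic protocol of cost $c$ for $V_\F(f)$ or for $S(f)$.
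By Lemma~\ref{lemma:multiple}, some nonzero multiple of $f$ has the form
\[ P\big(p_1(X),\ldots,p_s(X),p'_1(Y),\ldots,p'_t(Y)\big) \]
with $s+t \leq c$.
Lemma~\ref{lemma:td} gives $s \geq \td_X(f)$, and with the roles of $X$ and $Y$ exchanged it gives $t \geq \td_Y(f)$.
\end{proof}

For the upper bound we use generic linear projections.
It is a familiar fact that $d$ generic linear forms determine a given point of a $d$-dimensional variety up to finitely many alternatives.
We show that this ambiguity is harmless when testing for zero, so no additional message is needed to resolve it.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}, Item~\ref{itm:zero}]
Put $a=\td_X(f)$ and $b=\td_Y(f)$.
Write $f=\sum_{i=1}^r g_i(X)h_i(Y)$ over $\F$ with $r$ as small as possible.
Then the $g_i$ form a basis of the span of the coefficients of $f$ as a polynomial in $Y$, and symmetrically for the $h_i$.
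Let $G=(g_1,\ldots,g_r)$ and $H=(h_1,\ldots,h_r)$.
The Zariski closures $W_1$ of $G(\C^{n_1})$ and $W_2$ of $H(\C^{n_2})$ are irreducible subvarieties of $\C^r$ of dimensions $a$ and $b$.
Put
\[ Z = \{ (v,w) \in W_1 \times W_2 \mid v \cdot w = 0 \}. \]
Since $f \neq 0$, this is a proper closed subset of $W_1 \times W_2$, so $\dim Z \leq a+b-1$.

For matrices $L \in \C^{a \times r}$ and $M \in \C^{b \times r}$, define the constructible set
\[ Z_{L,M} = \{ (Lv,Mw) \mid (v,w) \in Z \}. \]
When $L$ and $M$ are rational, let $T_{L,M}$ be the following protocol.
Alice announces the $a$ entries of $LG(x)$, Bob announces the $b$ entries of $MH(y)$, and the input is accepted if the resulting point lies in $Z_{L,M}$.
This condition is decided by finitely many testing polynomials; over $\R$ we use the real and imaginary parts of the polynomials that describe $Z_{L,M}$.
The protocol has cost $a+b$ and accepts every zero of $f$.

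Let $D=(a+b)r$, and consider the constructible set
\[ \calB = \{ (x,y,L,M) \in \C^N \times \C^D \mid f(x,y) \neq 0 \mbox{ and } (LG(x),MH(y)) \in Z_{L,M} \}. \]
We verify that it satisfies the assumption of Lemma~\ref{lemma:sample}.
Fix $(x,y)$ with $f(x,y) \neq 0$, and put $v_0=G(x)$ and $w_0=H(y)$, so that $v_0 \cdot w_0 \neq 0$.
The pairs $(L,M)$ with $(x,y,L,M) \in \calB$ form the projection of
\[ I = \{ (v,w,L,M) \mid (v,w) \in Z,~ L(v-v_0)=0,~ M(w-w_0)=0 \}. \]
As $(v_0,w_0) \notin Z$, the set $I$ splits into three parts.
\begin{itemize}
\item If $v \neq v_0$ and $w \neq w_0$, then $(v,w)$ ranges over a set of dimension at most $a+b-1$, and each such pair imposes $a+b$ independent linear conditions on $(L,M)$.
\item If $v=v_0$, then $w$ ranges over $\{w \in W_2 \mid v_0 \cdot w=0\}$. This closed set misses $w_0$, so its dimension is at most $b-1$, and each of its points imposes $b$ independent linear conditions on $M$.
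\item If $w=w_0$, then in the same way $v$ ranges over a set of dimension at most $a-1$, and each $v$ imposes $a$ independent linear conditions on $L$.
\end{itemize}
Every part has dimension at most $D-1$, and hence so does the projection of $I$.

Apply Lemma~\ref{lemma:sample} with an integer $K \geq N/\eps$ to obtain rational pairs $(L_j,M_j)$.
Running $T_{L_j,M_j}$ for a uniformly random $j$ errs with probability at most $N/K \leq \eps$ on every input.
\end{proof}

\subsubsection{The Inner Product}\label{sec:IP}

\begin{proof}[Proof of Corollary~\ref{cor:IP}, first equality]
For $n \geq 2$, the quadratic form $\IP_n$ has rank $2n \geq 3$, so it is irreducible over $\C$.
A pair of distinct standard basis vectors is a real zero with nonzero gradient.
Thus $\IP_n$ is admissible over both fields.
Its coefficients as a polynomial in $Y$ are $X_1,\ldots,X_n$, so $\td_X(\IP_n)=n$, and similarly $\td_Y(\IP_n)=n$.
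Theorem~\ref{thm:main} gives the lower bound $2n$ for all three sets, and announcing all the coordinates attains it.
\end{proof}

\subsubsection{The Determinant}

\begin{proof}[Proof of Corollary~\ref{cor:det}]
The determinant $f=D_{n,k}$ is irreducible over $\C$ and bihomogeneous, and its gradient is nonzero at every matrix of rank $n-1$.
By the Laplace expansion, its nonzero coefficients as a polynomial in $Y$ are, up to sign, the maximal minors of the $k \times n$ matrix $X$.
These parametrize the affine cone over the Grassmannian of $k$-dimensional subspaces of $\C^n$, which has dimension $k(n-k)+1$ (see, e.g.,~\cite{Harris92}).
Hence $\td_X(f)=k(n-k)+1$, and by symmetry $\td_Y(f)$ has the same value.
Theorem~\ref{thm:main} now gives everything except the upper bound for $S(f)$.

For an $n \times n$ matrix $U$, write $xU=(A_1~A_2)$ and $yU=(B_1~B_2)$, where $A_1$ and $B_1$ have $k$ columns.
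Alice announces $\alpha=\det A_1$ and the entries of $A=\adj(A_1)A_2$.
Bob announces $\beta=\det B_2$ and the entries of $B=\adj(B_2)B_1$.
This takes $2k(n-k)+2$ messages.
If $\alpha\beta\det U=0$, the input is accepted.
Otherwise, the Schur complement formula gives
\[ f(x,y) \cdot \det U = (\alpha\beta)^{1-(n-k)} \cdot \det(\alpha\beta I_{n-k}-BA), \]
so polynomial tests on the messages determine the sign of $f(x,y)$.

An error can occur only if $f(x,y) \neq 0$ and $\alpha\beta\det U=0$.
When $f(x,y) \neq 0$, both $x$ and $y$ have full row rank, so $\alpha\beta\det U$ is a nonzero polynomial in $U$.
Lemma~\ref{lemma:sample} therefore provides a finite list of rational matrices $U$ for which a uniformly random choice errs with probability at most $\eps$ on every input.
\end{proof}

\subsubsection{The Resultant}

\begin{proof}[Proof of Corollary~\ref{cor:res}]
Identify $x$ and $y$ with the polynomials $x(T)=\sum_{i=0}^{m_1}x_iT^i$ and $y(T)=\sum_{j=0}^{m_2}y_jT^j$.
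The resultant $f$ is bihomogeneous and irreducible over $\C$ (see, e.g.,~\cite{GKZ94}).
If $x_{m_1} \neq 0$ and $\xi_1,\ldots,\xi_{m_1}$ are the roots of $x$, then
\begin{equation}\label{eq:res}
f(x,Y) = x_{m_1}^{m_2} \cdot \prod_{i=1}^{m_1} \Big( \sum_{j=0}^{m_2} Y_j \xi_i^j \Big).
\end{equation}
The pair $x(T)=T(T-2)^{m_1-1}$ and $y(T)=T(T-1)^{m_2-1}$ is a real zero of $f$.
By~\eqref{eq:res}, the derivative with respect to $Y_0$ at this zero is $y(2)^{m_1-1} \neq 0$, so $f$ is admissible over both fields.

By unique factorization, the polynomial in~\eqref{eq:res} determines the multiset of roots of $x$, and its coefficient of $Y_0^{m_1}$ is $x_{m_1}^{m_2}$.
The map that sends $x$ to the coefficients of $f(x,Y)$ thus has finite fibers on the open set $x_{m_1} \neq 0$.
It follows that $\td_X(f)=m_1+1$, and symmetrically $\td_Y(f)=m_2+1$.
The lower bounds follow from Theorem~\ref{thm:main}, and the trivial protocol matches them.
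\end{proof}

\section{Interactive Protocols}\label{sec:interactive}

With interaction, the messages along a path are no longer polynomials in the variables of one party, and Lemma~\ref{lemma:td} does not apply.
We use instead the rectangle property, which is standard for protocols that exchange bits.

\begin{claim}\label{claim:rectangle}
Let $q=(q_1,\ldots,q_r)$ be the messages along a path of an interactive protocol, regarded as a polynomial map $\C^N \rightarrow \C^r$.
Then every fiber of $q$ has the form $A \times B$ for Zariski closed sets $A \subseteq \C^{n_1}$ and $B \subseteq \C^{n_2}$.
\end{claim}

\begin{proof}
Fix $\gamma \in \C^r$.
Given the equations $q_i=\gamma_i$ for $i<j$, the equation $q_j=\gamma_j$ is equivalent to the one obtained by substituting $\gamma_1,\ldots,\gamma_{j-1}$ for the previous messages in the $j$-th message polynomial.
The latter equation involves only $X$ or only $Y$.
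\end{proof}

\subsection{Proof of Theorem~\ref{thm:interactive}}

As in Section~\ref{sec:main}, the final message is gained by scaling.
This time the point is that a rectangle of maximum dimension in $V_\C(f)$ must contain the origin.

\begin{proof}[Proof of Theorem~\ref{thm:interactive}]
Put $\rho=\rho(f)$, and suppose for contradiction that $S$ has a probabilistic interactive protocol of cost at most $N-\rho$.
By Lemma~\ref{lemma:multiple}, there are messages $q=(q_1,\ldots,q_r)$ along a path, with $r \leq N-\rho$, and a polynomial $P$ such that
\[ F = P(q_1,\ldots,q_r) = f^m u, \]
where $m \geq 1$ and $u \in \C[X,Y]$ is not divisible by $f$.
From here on we work over $\C$.

Let $z \in V_\C(f)$ satisfy $u(z) \neq 0$.
By Claim~\ref{claim:rectangle}, an irreducible component through $z$ of the fiber $q^{-1}(q(z))$ has the form $A \times B$, with $A$ and $B$ irreducible and closed.
Its dimension is at least $N-r \geq \rho$.
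The polynomial $F$ is constant on the fiber, so it vanishes on $A \times B$.
Since $A \times B$ is irreducible and $u(z) \neq 0$, it follows that $f$ vanishes on $A \times B$.

Let $A'$ be the Zariski closure of $\{\lambda x \mid \lambda \in \C,~ x \in A\}$, and define $B'$ from $B$ in the same way.
These sets are irreducible, and $f$ vanishes on $A' \times B'$ because it is bihomogeneous.
Therefore
\[ \rho \leq \dim A+\dim B \leq \dim A'+\dim B' \leq \rho. \]
As $A \subseteq A'$ and $B \subseteq B'$, this forces $A=A'$ and $B=B'$.
In particular $A \times B$ contains the origin, so $q(z)=q(0)$.

The points $z$ considered above are Zariski dense in $V_\C(f)$, so the fiber $q^{-1}(q(0))$ contains all of $V_\C(f)$.
Both degrees of $f$ are positive, so $V_\C(f)$ contains $\C^{n_1} \times \{0\}$ and $\{0\} \times \C^{n_2}$.
By Claim~\ref{claim:rectangle}, this fiber is then the whole space.
Thus $q$ is constant, and so is $F$, which is impossible for a nonzero multiple of $f$.
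\end{proof}

\subsection{The Inner Product}

\begin{proof}[Proof of Corollary~\ref{cor:IP}, second equality]
If $\IP_n$ vanishes on $A \times B$, then it vanishes on the product of the linear spans of $A$ and $B$.
The form is non-degenerate, so the dimensions of these spans sum to at most $n$.
Hence $\rho(\IP_n) \leq n$.
We saw in Section~\ref{sec:IP} that $\IP_n$ is admissible, so Theorem~\ref{thm:interactive} gives $\PCI_\eps(S) \geq n+1$ for each of the three sets.
For the matching upper bound, Alice announces the $n$ coordinates of $x$, Bob announces $\IP_n(x,y)$, and this last value is tested.
\end{proof}

\end{document}
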